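\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0.1em,topsep=0.3em}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cb}{\bar c}

\title{Reducing Path TSP to TSP with Vanishing Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Traub, Vygen, and Zenklusen proved that an $\alpha$-approximation algorithm for TSP yields an $(\alpha+\eps)$-approximation algorithm for Path TSP. In their reduction and in later ones, the degree of the polynomial running time depends on $\eps$. We give a reduction that, for fixed $\alpha>1$, makes $O(n^3)$ calls to the TSP algorithm and takes $2^{\mathrm{poly}(1/\eps)}n^{O(1)}$ further time. Hence Path TSP can be approximated in polynomial time within $\alpha+(\log n)^{-\gamma}$, for a constant $\gamma>0$. There is no loss at all if the distance between the two endpoints is at least a $(\log n)^{-\gamma}$ fraction of the optimum. The same holds for unit-weight graphs.

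The reduction extends to $\Phi$-TSP with $k$ interface vertices, in time $2^{O_\eps(k\log k)}n^{O(1)}$. In particular, $T$-tours with $|T|=O(\log n/\log\log n)$ can be approximated within a ratio below $3/2$ in polynomial time.

Our main tool is a spanning tree of length within a constant factor of the minimum whose depth function is Lipschitz with respect to the distances in the graph. One sweep through the levels of this function replaces the recursion of the original reduction.
\end{abstract}

\section{Introduction}

In the Traveling Salesman Problem (TSP) we are given an undirected graph $G=(V,E)$ with $n$ vertices and lengths $\ell:E\to\mathbb{R}_{\ge0}$, and we look for a shortest closed walk through all vertices. In Path TSP the walk has to lead from a given vertex $s$ to a given vertex $t$. Unit lengths give the special cases Graph TSP and Graph Path TSP.

For a long time the tour and path versions were improved separately. Christofides~\cite{Chr} and Serdyukov~\cite{Ser} obtained the ratio $3/2$ for TSP. For Path TSP it took a series of papers, beginning with~\cite{Hoo,AKS} and ending with~\cite{Zen}, to get from $5/3$ to $3/2$. Traub, Vygen, and Zenklusen~\cite{TVZ} then showed that every $\alpha$-approximation algorithm for TSP gives an $(\alpha+\eps)$-approximation algorithm for Path TSP, for each fixed $\eps>0$. Through their theorem, the ratio $3/2-10^{-36}$ of Karlin, Klein, and Oveis Gharan~\cite{KKO,KKOdet} carries over to paths up to $\eps$. So do the ratio $7/5$ for Graph TSP~\cite{SV} and its recent improvement to $89/64$~\cite{GST}. The theorem also covers a more general problem, $\Phi$-TSP, as long as the number $k$ of so-called interface vertices is constant.

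For fixed $\alpha$, the running time bound proved in~\cite{TVZ} is $n^{k(1/\eps)^{O(1/\eps)}}$. Traub and Vygen~\cite[Chapter~16]{TV} gave another proof, which also handles a constant number of paths. Li~\cite{Li} recently found a reduction that works even for asymmetric distances. In these reductions too, the degree of the polynomial depends on $\eps$, so a polynomial running time requires a constant loss. This has been avoided for the multi-depot TSP with $k$ depots. Deppert, Kaul, and Mnich~\cite{DKM} gave a fixed-parameter $(3/2+\eps)$-approximation for it, and Zhao, Su, and Xiao~\cite{ZSX} reduced it to TSP in time $2^{O(k/\eps)}n^{O(1)}$. In that problem all walks are closed, so these results do not cover Path TSP. This leaves the following question.
\begin{center}
Does a polynomial-time reduction from Path TSP to TSP have to lose a constant?
\end{center}
We show that it does not.

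\subsection{Our results}

We write $d$ for the shortest-path distance in $G$ and $\OPT$ for an optimum solution. Throughout, the exponent in $n^{O(1)}$ is an absolute constant.

\begin{theorem}\label{thm:main}
For every $\alpha>1$ there is a constant $a$ with the following property. Let $\A$ be an $\alpha$-approximation algorithm for TSP. Given $\eps\in(0,1]$ and an instance $(G,\ell,s,t)$ of Path TSP, one can compute a solution of length at most
\[
(\alpha+\eps)\cdot\ell(\OPT)-\frac{\alpha-1}{2}\cdot d(s,t)
\]
with at most $2n^3$ calls to $\A$ and $2^{(2/\eps)^a}n^{O(1)}$ further operations. The calls are on induced subgraphs of $(G,\ell)$, and the same calls serve for all $\eps$.
\end{theorem}

We can therefore let $\eps$ tend to zero with $n$. Logarithms are to base $2$ unless written $\ln$.

\begin{corollary}\label{cor:vanish}
Let $\alpha>1$. If TSP has a polynomial-time $\alpha$-approximation algorithm, then for some $\gamma>0$, Path TSP has a polynomial-time $(\alpha+(\log n)^{-\gamma})$-approximation algorithm. Its ratio is at most $\alpha$ on all instances with $d(s,t)\ge(\log n)^{-\gamma}\ell(\OPT)$. The same is true for Graph TSP and Graph Path TSP.
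\end{corollary}

Theorem~\ref{thm:main} is the case $k=2$ of a result for $\Phi$-TSP (Theorem~\ref{thm:phi}), whose running time is $2^{O(k\log k)}n^{O(1)}$ for fixed $\alpha$ and $\eps$. One special case is the $T$-tour problem, which asks for a shortest connected spanning multi-subgraph whose set of odd-degree vertices is $T$. For general $T$ the best ratio we know of is $11/7$~\cite{Tra}, and ratios below $3/2$ were known for constant $|T|$.

\begin{corollary}\label{cor:T}
There is a constant $\alpha'<3/2$ such that $\Phi$-TSP with $k$ interface vertices, and in particular the $T$-tour problem with $|T|=k$, has an $\alpha'$-approximation algorithm with running time $2^{O(k\log k)}n^{O(1)}$. This is polynomial for $k=O(\log n/\log\log n)$.
\end{corollary}

We also obtain a fixed-parameter reduction for several paths (Theorem~\ref{thm:multi}). In the other direction, we show that for reductions that call $\A$ on subgraphs, the dependence on $k$ cannot be polynomial in general unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:lower}). We do not achieve the ratio $\alpha$ on all instances; see Section~\ref{sec:concl}.

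\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} outlines the approach and states the results on $\Phi$-TSP and on spanning trees. In Section~\ref{sec:structure} we show that there is a short solution of a special form, and in Section~\ref{sec:dp} we find an equally short one by dynamic programming. Section~\ref{sec:proof} derives the results stated above. The spanning tree is constructed in Section~\ref{sec:tree}. Section~\ref{sec:lower} treats unbounded interfaces, and Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Solutions are multi-sets of edges, and $\uplus$ denotes the union of multi-sets. We write $\odd(F)$ for the set of vertices of odd degree in $F$, and call $F$ a \emph{$T$-join} if $\odd(F)=T$. A \emph{tour} is a multi-set $F$ with $(V,F)$ connected and $\odd(F)=\emptyset$. The graph $G/I$ arises from $G$ by contracting $I$, and $G[U]$ is the subgraph induced by $U$.

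A \emph{link} is a pair $e=\{u,v\}$ of distinct vertices at finite distance. Its length is $d(e)=d(u,v)$. Every edge is a link with $d(e)\le\ell(e)$. Replacing a link by a shortest path preserves length and all degree parities, and it disconnects nothing. So it suffices to construct solutions made of links. Two vertices are \emph{connected in $F$} if they lie in the same component of $(V,F)$.

We use two standard facts. A forest contains a $T$-join if each of its components contains an even number of vertices of $T$. Moreover, for every $T$-join $J$ there is a perfect matching on $T$, made of links, of length at most $\ell(J)$.

Running times count arithmetic operations and comparisons. We take $\alpha$ and $\eps$ to be rational and $n\ge2$. We have not tried to make constants small.

\section{Overview of approach}\label{sec:overview}

\subsection{Key challenges and high-level approach}

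If $d(s,t)$ is small, a tour computed by $\A$ together with a shortest $s$-$t$ path is a good solution. Otherwise, the reduction in~\cite{TVZ} divides the graph along cuts that $\OPT$ crosses only a few times, and guesses the crossing edges by dynamic programming. This technique goes back to Blum et al.~\cite{Blum}. A guessed edge is paid for once rather than $\alpha$ times, which makes room for errors elsewhere.

Two features of this method put $\eps$ into the exponent of $n$. First, the piece between two consecutive cuts can be as difficult as the original instance, so it is treated recursively. Second, each guessed edge is one of up to $n^2$ candidates.

To see the first problem, suppose that we cut along level sets of the function $d(s,\cdot)$. Call the part between two levels a \emph{slab}, and their difference its \emph{height}. If $s$ is joined by equally long edges to all vertices of a long path, then this whole path lies in a slab of height zero. So small height does not make it cheap to close up the pieces of $\OPT$ in a slab.

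We use a different function $\pi$, namely the depth in a short spanning tree $H$. Since $\pi$ is a depth function, a slab of height $h$ that is entered by at most $c$ edges of $H$ is covered by $c$ balls of radius $h$. If $\OPT$ also enters it $O(c)$ times, then the pieces of $\OPT$ can be closed up at cost $O(ch)$, and we can call $\A$ directly. Our tree is chosen so that $\pi$ is Lipschitz, which ensures that $\OPT$ crosses a typical level rarely.

We cut at levels that $\OPT$ and $H$ together cross at most $c$ times. If the error $O(ch)$, summed over all slabs, is not yet paid for by the guessed edges, we double $c$. This can happen only $O(\log(1/\eps))$ times. Li~\cite{Li} also lets the guessed length limit the growth of the number of crossings, and also counts the crossings of a known solution together with those of $\OPT$. His dynamic program ranges over unions of boundedly many intervals of that solution, while ours needs just one chain of cuts.

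For the second problem we reroute $\OPT$ through \emph{portals}, as in the approximation schemes for Euclidean and doubling metrics~\cite{Aro,Tal,BGK}. We need no bound on the dimension, because a typical level has only $\mathrm{poly}(c/\eps)\cdot\log n$ portals in any graph. Guessing $O(c)$ of them costs a factor $(c\log n/\eps)^{O(c)}$, which is at most $(c/\eps)^{O(c)}\cdot n$.

\subsection{$\Phi$-TSP}

We work with the following problem from~\cite{TVZ}.

\begin{definition}
An \emph{interface} is a triple $\Phi=(I,T,\C)$, where $T\subseteq I\subseteq V$, $|T|$ is even, and $\C$ is a partition of $I$. A \emph{$\Phi$-tour} is a $T$-join $F$ such that $(V,F)/I$ is connected and each class of $\C$ lies in one component of $(V,F)$. The problem \emph{$\Phi$-TSP} asks for a shortest $\Phi$-tour.
\end{definition}

The $T$-tour problem is the case $I=T$ and $\C=\{T\}$, and Path TSP is its subcase $T=\{s,t\}$. For $I=\emptyset$ we get TSP, so we assume $I\neq\emptyset$. Feasibility can be checked in linear time~\cite{TVZ}, and we assume it as well. The general form of our result is as follows.

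\begin{theorem}\label{thm:phi}
For every $\alpha>1$ there is a constant $a$ with the following property. Let $\A$ be an $\alpha$-approximation algorithm for TSP. Given $\eps\in(0,1]$, a weighted graph $G$, and an interface $\Phi=(I,T,\C)$ with $|I|=k$, one can compute a $\Phi$-tour of length at most
\[
(\alpha+\eps)\cdot\ell(\OPT)-\frac{\alpha-1}{2}\cdot\tau,
\]
where $\tau$ is the length of a shortest $T$-join. The algorithm calls $\A$ on at most $2n^3$ induced subgraphs, which depend only on $(G,\ell)$ and $I$, and performs $(2k)^{k(2/\eps)^a}n^{O(1)}$ further operations.
\end{theorem}

From now on, $L:=\ell(\OPT)$ is the length of a shortest $\Phi$-tour.

\subsection{A short tree with Lipschitz depth}

\begin{theorem}\label{thm:tree}
Let $\kappa:=10^5$. Given a connected weighted graph, possibly with parallel edges, and a root $r$, one can compute in strongly polynomial time a spanning tree $H$ with the following properties, where $\pi(v)$ is the length of the $r$-$v$ path in $H$.
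\begin{enumerate}
\item $|\pi(u)-\pi(v)|\le10\,d(u,v)$ for all vertices $u,v$.
\item $\ell(F)\le\kappa\,\ell(Z)$ for every $F\subseteq H$ and every connected subgraph $Z$ that contains all endpoints of edges in $F$.
\end{enumerate}
\end{theorem}

Shallow-light trees~\cite{KRY} have short total length and satisfy an inequality as in (i) when $u$ is the root. We need it for all pairs. Approximate distance functions with such a smoothness property were studied in~\cite{RHMGZ} for parallel shortest-path algorithms. Here the point is to combine smoothness with (ii). We postpone the proof to Section~\ref{sec:tree}.

We apply Theorem~\ref{thm:tree} to $G/I$, with the contracted set as the root. Then $H$ is a spanning forest of $G$ rooted at $I$, with $\pi=0$ on $I$, and the following holds.
\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item\label{H1} $|\pi(u)-\pi(v)|\le10\,d(u,v)$ for all $u,v\in V$.
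\item\label{H2} If $F\subseteq H$ and $Z$ is a multi-set of links in which every endpoint of an edge of $F$ is connected to $I$, then $\ell(F)\le\kappa\,d(Z)$. In particular, $\ell(H)\le\kappa L$.
\end{enumerate}

\section{A short $\Phi$-tour with few links between slabs}\label{sec:structure}

Fix $\eta\in(0,1/8]$ and an integer $\cb\ge k$. Their values will be chosen in Section~\ref{sec:proof}.

\subsection{Portals}

Order $V\setminus I$ farthest-first~\cite{Gon}: let $v_i$ be a remaining vertex at maximum distance from $I\cup\{v_1,\dots,v_{i-1}\}$, and let $q(v_i)$ be this distance. Then $q(v_1)\ge q(v_2)\ge\cdots$. Put $q(v):=\infty$ for $v\in I$. We call a link $\{u,v\}$ \emph{aligned} if $\eta\,d(u,v)\le\min\{q(u),q(v)\}$.

\begin{lemma}\label{lem:aligned}
There is a $\Phi$-tour $R$ made of aligned links with $d(R)\le(1+16\eta)L$.
\end{lemma}
\begin{proof}
For $y>0$, every vertex is at distance less than $y$ from $\{v:q(v)\ge y\}$. Indeed, this set consists of $I$ and an initial part of the order, and the next vertex, if there is one, is farthest from it.

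We show by induction on $x=d(u,v)$ that the ends of every link $\{u,v\}$ are joined by a walk of aligned links of length at most $(1+16\eta)x$. If $x=0$, the link is aligned. Otherwise choose $u',v'$ with $q(u'),q(v')\ge2\eta x$ and $d(u,u'),d(v,v')<2\eta x<x$. Then $d(u',v')\le(1+4\eta)x\le2x$, so $\{u',v'\}$ is aligned. Join $u$ to $u'$ and $v'$ to $v$ by induction. The total length is at most
\[
(1+4\eta)x+(1+16\eta)\cdot4\eta x\le(1+16\eta)x .
\]
Now replace every edge of $\OPT$ by such a walk.
\end{proof}

We fix such an $R$; it is not known to the algorithm. The \emph{span} of a link $e=\{u,v\}$ is the interval
\[
[\mu-10\,d(e),\ \mu+10\,d(e)],\qquad\text{where }\mu=\min\{\pi(u),\pi(v)\}.
\]
By~\ref{H1}, it contains $\pi(w)$ for every vertex $w$ on a shortest $u$-$v$ path. The \emph{portals} of a level $y>0$ are the vertices in
\[
P(y):=\{w\in V:|\pi(w)-y|\le20\,q(w)/\eta\}\supseteq I .
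\]
Remove from $(0,\infty)$ all numbers $\pi(w)$, the endpoints of the spans of all links, and the numbers $\pi(w)\pm20q(w)/\eta$ for $w\notin I$. We call the $O(n^2)$ remaining open intervals \emph{cells} and order them from bottom to top. A span either contains a given cell or is disjoint from it. The set $P(y)$ is constant on each cell $D$, and we denote it by $P(D)$. A cell is \emph{crowded} if
\[
|P(D)\setminus I|>\Lambda:=\bigl\lceil80\,\cb\,(1+\ln n)/\eta^2\bigr\rceil .
\]

\begin{lemma}\label{lem:portals}
If the span of an aligned link contains a cell $D$, then both ends of the link lie in $P(D)$. The crowded cells have total length at most $\eta L/\cb$.
\end{lemma}
\begin{proof}
If $w$ is an end of an aligned link $e$ and $y$ lies in its span, then $|\pi(w)-y|\le20\,d(e)\le20\,q(w)/\eta$.

For the second statement, note that $v_1,\dots,v_i$ are at distance at least $q(v_i)$ from each other and from $I$. Each of them is joined to $I$ by a path in $\OPT$. Viewing edges as segments, the initial pieces of length $q(v_i)/2$ of these paths do not overlap. Hence $q(v_i)\le2L/i$, and
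\[
\int_0^\infty|P(y)\setminus I|\,dy\le\frac{40}{\eta}\sum_iq(v_i)\le\frac{80(1+\ln n)}{\eta}L .
\]
Dividing by $\Lambda$ gives the bound.
\end{proof}

\subsection{Slabs and groups}

We add a dummy cell $\bot$ below all others, with $\sup\bot:=0$ and $P(\bot):=I$. For cells $D<D'$, the \emph{slab} between them and its \emph{height} are
\[
V(D,D'):=\{v:\sup D\le\pi(v)\le\inf D'\},\qquad h(D,D'):=\inf D'-\sup D .
\]
Let $G(D,D')$ be the subgraph of $G[V(D,D')]$ formed by all its vertices and its edges of length at most $h(D,D')$. The vertex sets of the components of $G(D,D')$ are the \emph{groups} of the slab. (Deleting long edges before calling $\A$ on the components is a device from~\cite{TVZ}.) For each group $U$ we let $\A$ compute a tour in $G[U]$. We write $Q(D,D')$ for the union of these tours.

\begin{lemma}\label{lem:calls}
All groups of all slabs belong to a family of at most $2n^3$ sets, which depends only on $(G,\ell)$ and $I$ and can be listed in polynomial time.
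\end{lemma}
\begin{proof}
A slab is an interval in the order of the vertices by $\pi$, so there are at most $n^2$ nonempty ones. For a fixed interval, the components that arise for all possible length bounds form a laminar family, which has fewer than $2n$ members.
\end{proof}

\subsection{Rebuilding the tour inside the slabs}\label{sec:rebuild}

The rest of Section~\ref{sec:structure} is used only in the analysis. An edge of $H$ \emph{crosses} a cell if the $\pi$-values of its ends lie on different sides of the cell. The \emph{load} $\lambda(D)$ of a cell $D$ is the number of edges of $H$ that cross $D$ plus the number of links of $R$, with multiplicity, whose span contains $D$.

Let $c$ be an integer with $k\le c\le\cb$. Call a cell \emph{thin} if it is not crowded and has load at most $c$. Let $D_1<\dots<D_m$ be the thin cells, and put $D_0:=\bot$. The last one, $D_m$, is the unbounded cell, which has load zero and no portals outside $I$. Let $V_i$, $h_i$, $G_i$, and $Q_i$ be the slab, height, graph, and tours that belong to the pair $(D_{i-1},D_i)$. The sets $V_1,\dots,V_m$ partition $V$, we have $I\subseteq V_1$, and
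\[
z:=h_1+\dots+h_m
\]
is the total length of the cells that are not thin.

We treat parallel copies of a link in $R$ as different elements. Let $X_i$ be the set of links of $R$ whose span contains $D_i$. Let $X_0:=\emptyset$ and $X:=X_1\cup\dots\cup X_m$. These are the links that we will guess. Let $B_i$ consist of $I$ and the ends of the links in $X_i$. By Lemma~\ref{lem:portals},
\begin{equation}\label{eq:B}
I\subseteq B_i\subseteq P(D_i),\qquad|B_i|\le3c,\qquad B_0=B_m=I .
\end{equation}
Since spans are intervals, a link of $X$ with an end in $V_i$ belongs to $X_{i-1}\cup X_i$.

The span of a link $e\in R\setminus X$ meets no thin cell. So its nonnegative part lies in $[\sup D_{i-1},\inf D_i]$ for some $i$. Then $d(e)\le h_i$, and every shortest path between the ends of $e$ lies in $G_i$. Let $R_i$ be the set of these links. Thus $R=X\uplus R_1\uplus\dots\uplus R_m$, and every link of $R_i$ has both ends in one group of $V_i$. Because $R$ is a $\Phi$-tour,
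\begin{equation}\label{eq:Ri}
\odd(R_i)\subseteq B_{i-1}\cup B_i,\quad\text{and every component of $(V_i,R_i)$ meets $B_{i-1}\cup B_i$.}
\end{equation}

Let $Y_i$ be the set of vertices of $V_i$ that belong to $B_{i-1}\cup B_i$ or are an end of an edge of $H$ crossing $D_{i-1}$ or $D_i$. (No edge crosses $D_0$.) Then $|Y_i|\le k+4c\le5c$.

\begin{lemma}\label{lem:forest}
There is a forest $A_i$ in $G_i$ with $\ell(A_i)\le8ch_i$ that connects the vertices of $Y_i\cap U$ with each other, for every group $U$ of $V_i$.
\end{lemma}
\begin{proof}
The length of a path in $H$ from a vertex to an ancestor is the difference of their $\pi$-values. Hence $H[V_i]$ is a subgraph of $G_i$, and in $H[V_i]$ every vertex is at distance at most $h_i$ from the root of its component. There are at most $c$ such roots. For $i=1$ they are the vertices of $I$, and for $i>1$ the edge from each root to its parent crosses $D_{i-1}$.

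Join every vertex of $Y_i$ to its root, at total length at most $5ch_i$. Choose at most $c$ edges of $G_i$ that together with $H[V_i]$ connect each group. Add these edges and the paths from their ends to the respective roots, at total length at most $3ch_i$. Finally, delete edges on cycles.
\end{proof}

Let $M_i$ be a shortest perfect matching on $\odd(R_i)$ made of links, and define
\[
R^*:=X\uplus\biguplus_{i=1}^m(Q_i\uplus M_i).
\]

\begin{lemma}\label{lem:rebuild}
$R^*$ is a $\Phi$-tour. Moreover, $d(M_i)\le8ch_i$ for all $i$, and
\begin{equation}\label{eq:rebuild}
d(R^*)\le\alpha\,d(R)-(\alpha-1)\,d(X)+24\alpha\,cz .
\end{equation}
\end{lemma}
\begin{proof}
We have $\odd(Q_i\uplus M_i)=\odd(R_i)$, and the two ends of each link in $R_i$ are connected in $Q_i$. So $R^*$ is a $\Phi$-tour, as $R$ is one.

Each group contains an even number of vertices of $\odd(R_i)$, and these lie in $Y_i$ by~\eqref{eq:Ri}. Hence $A_i$ contains an $\odd(R_i)$-join $J_i$, which gives $d(M_i)\le\ell(J_i)\le8ch_i$. Replace the links of $R_i$ by shortest paths, and add one copy of $J_i$ and two copies of $A_i\setminus J_i$. The result lies in $G_i$ and has even degrees. By~\eqref{eq:Ri} and Lemma~\ref{lem:forest} it connects each group. So it consists of one tour for each group, and
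\[
d(Q_i)\le\ell(Q_i)\le\alpha\bigl(d(R_i)+16ch_i\bigr).
\]
Summing over $i$ and using $\sum_id(R_i)=d(R)-d(X)$ yields~\eqref{eq:rebuild}.
\end{proof}

\subsection{Choosing the threshold}

The objects $X$ and $z$ depend on $c$. We now find a value of $c$ for which the last term of~\eqref{eq:rebuild} is paid for by the one before it, up to a small error.

\begin{lemma}\label{lem:threshold}
Let $0<\theta\le1/8$ and $\beta:=\theta/(8\kappa)$. Suppose that $\cb=2^\nu k$ for an integer $\nu$ with $(1+\beta)^\nu\ge3\kappa/\eta$. Then some $c\in\{2k,4k,\dots,\cb\}$ satisfies
\[
cz\le\theta\,d(X)+4\eta L .
\]
\end{lemma}
\begin{proof}
Let $\Gamma(c):=\sum_D\min\{\lambda(D),c\}\cdot|D|$, where $D$ ranges over the bounded cells and $|D|$ is the length of $D$. A link $e$ has a span of length $20\,d(e)$, and the cells crossed by an edge $e\in H$ have total length $\ell(e)$. Therefore
\[
\Gamma(c)\le20\,d(R)+\ell(H)\le(60+\kappa)L\le2\kappa L .
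\]
So the nondecreasing function $\Gamma(c)+\eta L$ takes values in $[\eta L,3\kappa L]$. By the choice of $\nu$, there is a $c\in\{2k,4k,\dots,\cb\}$ with
\[
\Gamma(c)-\Gamma(c/2)\le\beta\bigl(\Gamma(c/2)+\eta L\bigr)\le\beta\bigl(\Gamma(c)+\eta L\bigr).
\]
Fix this $c$. Every cell $D$ of load greater than $c$ contributes $\frac c2|D|$ to the left-hand side. The crowded cells have total length at most $\eta L/c$. Hence
\begin{equation}\label{eq:cz}
cz\le2\beta\bigl(\Gamma(c)+\eta L\bigr)+\eta L\le2\beta\,\Gamma(c)+2\eta L .
\end{equation}

Next we bound $\Gamma(c)$ in terms of $d(X)$. Let $F$ be the set of edges of $H$ that cross a thin cell. An end $w$ of such an edge lies in one of the sets $Y_i$. Consider a path in $R$ from $w$ to $I$. Each maximal subpath without links of $X$ lies in one set $R_j$ and joins two vertices of $Y_j$ in the same group. These two vertices are connected in $A_j$. So $w$ is connected to $I$ in $X\uplus A_1\uplus\dots\uplus A_m$, and~\ref{H2} gives $\ell(F)\le\kappa(d(X)+8cz)$. Splitting the sum that defines $\Gamma(c)$ into thin cells and others, we get
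\[
\Gamma(c)\le20\,d(X)+\ell(F)+cz\le2\kappa\,d(X)+9\kappa\,cz .
\]
Inserting this into~\eqref{eq:cz} gives $cz\le4\beta\kappa\,d(X)+18\beta\kappa\,cz+2\eta L$. The claim follows because $18\beta\kappa\le1/2$ and $8\beta\kappa=\theta$.
\end{proof}

\section{The dynamic program}\label{sec:dp}

A \emph{state} is a pair $(D,\Psi)$, where $D$ is a cell that is not crowded and $\Psi=(B,T',\C')$ is an interface with $I\subseteq B\subseteq P(D)$ and $|B|\le3\cb$. A multi-set $F$ of links \emph{fits} this state if
\begin{enumerate}
\item $\odd(F)=T'$,
\item every vertex $v$ with $\pi(v)$ below $D$ is connected in $F$ to $B$, and
\item each class of $\C'$ lies in one component of $(V,F)$.
\end{enumerate}
For the dummy cell there is a single state $(\bot,\Psi_0)$, where $\Psi_0$ consists of $I$, the empty set, and the partition into singletons. No vertex is below $\bot$.

\medskip
\noindent\textbf{Algorithm 1.}
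\begin{enumerate}[label=\arabic*.]
\item Compute $H$, $\pi$, $q$, the cells, their portals, and the tours $Q(D,D')$. Store $F(\bot,\Psi_0):=\emptyset$.
\item Go through the cells $D'$ that are not crowded, from bottom to top. For every stored $F(D,\Psi)$ with $D<D'$, and every multi-set $N$ of at most $4\cb$ links with ends in $P(D)\cup P(D')$, form the candidate
\[
F(D,\Psi)\uplus Q(D,D')\uplus N .
\]
For each state $(D',\Psi')$ store a shortest candidate that fits it, if there is one, as $F(D',\Psi')$.
\item Return a shortest stored multi-set that is a $\Phi$-tour, with links replaced by shortest paths.
\end{enumerate}

\subsection{Running time}

\begin{lemma}\label{lem:time}
Algorithm~1 makes at most $2n^3$ calls to $\A$ and performs $(\cb/\eta)^{O(\cb)}n^{O(1)}$ further operations.
\end{lemma}
\begin{proof}
The number of calls is bounded by Lemma~\ref{lem:calls}. A cell that is not crowded has at most $k+\Lambda\le2\Lambda$ portals, and $\cb\le\Lambda$. So there are $\Lambda^{O(\cb)}$ states per cell and $\Lambda^{O(\cb)}$ choices of $N$ per pair of cells. There are $O(n^4)$ pairs of cells, and testing a candidate takes time polynomial in $n$ and $\cb$. Finally, for every positive integer $j$ we have $(1+\ln n)^j\le j!\,e^{1+\ln n}\le3j^jn$. Hence $\Lambda^{O(\cb)}\le(\cb/\eta)^{O(\cb)}\cdot n$.
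\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:dp}
For every $c$ with $k\le c\le\cb$, Algorithm~1 returns a $\Phi$-tour of length at most $d(R^*)$, where $R^*$ is the $\Phi$-tour of Section~\ref{sec:rebuild} for this $c$.
\end{lemma}
\begin{proof}
Let $N_i:=M_i\uplus(X_i\setminus X_{i-1})$. By~\eqref{eq:B} and~\eqref{eq:Ri}, the ends of its links lie in $P(D_{i-1})\cup P(D_i)$, and $|N_i|\le|Y_i|/2+c\le4\cb$. Put
\[
F_i:=\biguplus_{j=1}^i(Q_j\uplus N_j),\qquad V_{\le i}:=V_1\cup\dots\cup V_i .
\]
Each link of $X$ belongs to $X_j$ for a set of consecutive indices $j$, so $F_m=R^*$. The fact that spans are intervals also gives the following.
\begin{enumerate}[label=(\alph*)]
\item No link of $R^*\setminus F_i$ has an end in $V_{\le i}$. Indeed, the span of a link in $X\setminus(X_1\cup\dots\cup X_i)$ lies above $D_i$.
\item All ends of links of $F_i$ lie in $V_{\le i}\cup B_i$. Indeed, a link of $X_1\cup\dots\cup X_i$ with an end above $D_i$ belongs to $X_i$. In particular, $B_{i-1}\subseteq V_{\le i}\cup B_i$.
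\item $B_i\cap V_{\le i-1}\subseteq B_{i-1}$. Indeed, a link of $X_i$ with an end below $D_{i-1}$ belongs to $X_{i-1}$.
\end{enumerate}
By (a) and (b), $\odd(F_i)\subseteq B_i$. They also imply that every $v\in V_{\le i}$ is connected to $B_i$ in $F_i$: follow a path in $R^*$ from $v$ to $I$ until it first meets $B_i$. Let $\Psi_i$ consist of $B_i$, $\odd(F_i)$, and the partition of $B_i$ given by the components of $(V,F_i)$. Then $(D_i,\Psi_i)$ is a state by~\eqref{eq:B}, and $F_i$ fits it.

We prove by induction that $F(D_i,\Psi_i)$ is defined and has length at most $d(F_i)$. This is clear for $i=0$. For $i\ge1$, let $F':=F(D_{i-1},\Psi_{i-1})$. The algorithm forms the candidate $F'':=F'\uplus Q_i\uplus N_i$, and $d(F'')\le d(F_i)$. It remains to show that $F''$ fits $(D_i,\Psi_i)$. Clearly $\odd(F'')=\odd(F_i)$.

Let $W:=(V\setminus V_{\le i-1})\cup B_{i-1}$, and consider a path in $F_i$ with both ends in $W$. By (a) and (b) for $i-1$, each of its maximal subpaths in $F_{i-1}$ has both ends in $B_{i-1}$. These ends lie in one class of $\Psi_{i-1}$, so they are connected in $F'$. Hence any two vertices of $W$ that are connected in $F_i$ are connected in $F''$. Since $B_i\subseteq W$ by (c), this proves condition (iii).

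For condition (ii), let $v\in V_{\le i}$. Either $v\in V_i$, or $v$ is connected in $F'$ to $B_{i-1}$. In both cases $v$ is connected in $F''$ to a vertex of $W\cap(V_{\le i}\cup B_i)$. This vertex is connected to $B_i$ in $F_i$, and hence in $F''$. This completes the induction.

Finally, $B_m=I$ and $V_{\le m}=V$, and $F_m=R^*$ is a $\Phi$-tour. So every multi-set that fits $(D_m,\Psi_m)$ is a $\Phi$-tour.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Set
\[
\eta:=\frac{\eps}{144\alpha},\qquad\theta:=\frac{\alpha-1}{64\alpha}.
\]
Let $\nu$ be the smallest integer allowed in Lemma~\ref{lem:threshold}, and run Algorithm~1 with $\cb=2^\nu k$. For fixed $\alpha$ we have $\nu=O(\log(2/\eps))$, and so $\cb\le k(2/\eps)^{O(1)}$. Lemmas~\ref{lem:calls} and~\ref{lem:time} now give the statements on the calls and on the running time.

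Take $c$ from Lemma~\ref{lem:threshold}. Then
\[
\tfrac{\alpha-1}{2}\,d(X)\ge32\alpha\,cz-128\alpha\eta L .
\]
Moreover, $X\uplus M_1\uplus\dots\uplus M_m$ is a $T$-join. Thus $\tau\le d(X)+8cz$, and
\[
\tfrac{\alpha-1}{2}\,d(X)\ge\tfrac{\alpha-1}{2}\,\tau-4\alpha\,cz .
\]
We add these two inequalities and insert the sum into~\eqref{eq:rebuild}. With Lemma~\ref{lem:aligned} we obtain
\[
d(R^*)\le\alpha(1+16\eta)L+128\alpha\eta L-\tfrac{\alpha-1}{2}\,\tau=(\alpha+\eps)L-\tfrac{\alpha-1}{2}\,\tau .
\]
By Lemma~\ref{lem:dp}, the output is at most this long.
\end{proof}

Theorem~\ref{thm:main} follows, after increasing $a$, by taking $I=T=\{s,t\}$ and $\C=\{T\}$; here $\tau=d(s,t)$. (If $s=t$, just call $\A$.) For Corollary~\ref{cor:vanish}, let $\gamma:=1/(2a)$ and
\[
\eps:=\min\{1,\tfrac{\alpha-1}{2}\}\cdot(\log n)^{-\gamma},
\]
rounded down to a power of $2$. Then $(2/\eps)^a=O(\sqrt{\log n})$, so the running time is polynomial. If $d(s,t)\ge(\log n)^{-\gamma}L$, then $\frac{\alpha-1}{2}d(s,t)\ge\eps L$ and the ratio is at most $\alpha$. Induced subgraphs of a unit-weight graph have unit weights, which gives the statement for Graph TSP. Corollary~\ref{cor:T} follows from Theorem~\ref{thm:phi} with the deterministic algorithm of~\cite{KKOdet} and a sufficiently small constant $\eps$.

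\subsection{Several paths}

In Multi-Path TSP we are given pairs $(s_1,t_1),\dots,(s_p,t_p)$. The task is to find an $s_j$-$t_j$ walk for each $j$ such that the walks together visit all vertices and have minimum total length. For constant $p$, reductions to TSP are given in~\cite{TV,Li}.

\begin{theorem}\label{thm:multi}
Fix $\alpha>1$, and let $\A$ be an $\alpha$-approximation algorithm for TSP. For $\eps\in(0,1]$, Multi-Path TSP can be approximated within $\alpha+\eps$ with at most $2n^3$ calls to $\A$ on induced subgraphs and $2^{(2p/\eps)^{O(p)}}n^{O(1)}$ further operations.
\end{theorem}
\begin{proof}
Let $I$ be the set of all $s_j$ and $t_j$, and let $L$ be the optimum value. Consider multi-sets of links, each with a color in $\{1,\dots,p\}$, such that color $j$ is an $(\{s_j\}\triangle\{t_j\})$-join and every vertex is connected to $I$. Every solution gives such a multi-set. Conversely, in such a multi-set color $j$ splits into an $s_j$-$t_j$ path, trivial if $s_j=t_j$, and cycles. By connectivity, the cycles can be inserted into the $p$ walks one after another. This gives a solution of the same length.

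We repeat the proof of Theorem~\ref{thm:phi} with colored links. The walks in Lemma~\ref{lem:aligned} inherit the color of the edge they replace, and all tours computed by $\A$ get color $1$. We let $M_i$ contain, for each $j$, a shortest perfect matching of color $j$ on the vertices that have odd degree in color $j$ of $R_i$. These vertices lie in $B_{i-1}\cup B_i$, and each group contains an even number of them. So each matching has length at most $8ch_i$ as before, and~\eqref{eq:rebuild} holds with $24\alpha p\,cz$ as its last term. Lemma~\ref{lem:threshold} does not involve colors.

A state now records one set of odd-degree vertices per color, and $N$ ranges over multi-sets of at most $4p\cb$ colored links. In the proof of Lemma~\ref{lem:dp}, the statements on parity hold for each color, and those on connectivity are unchanged. With $\theta=(\alpha-1)/(64\alpha p)$ and $\eta=\eps/(144\alpha p)$ we get
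\[
d(R^*)\le\alpha(1+16\eta)L+96\alpha p\eta L\le(\alpha+\eps)L .
\]
Here $\cb=(2p/\eps)^{O(p)}$, and the running time is $(p\Lambda)^{O(p\cb)}n^{O(1)}$. The estimate in the proof of Lemma~\ref{lem:time} gives the claimed bound.
\end{proof}

\section{Constructing the tree}\label{sec:tree}

In this section we prove Theorem~\ref{thm:tree}. We first compute the greedy $5$-spanner $S$ of Alth\"ofer et al.~\cite{ADDJS}. That is, we scan the edges by nondecreasing length and keep an edge $uv$ unless the edges kept so far contain a $u$-$v$ path of length at most $5\ell(uv)$. The distance $d_S$ in $S$ satisfies $d_S\le5d$. Moreover,
\begin{equation}\label{eq:girth}
\text{for each }f\in S,\text{ every path in $S-f$ between the ends of $f$ is longer than }5\ell(f).
\end{equation}
Indeed, if $e$ is the edge kept last on the cycle formed by $f$ and the path, then this cycle is longer than $6\ell(e)\ge6\ell(f)$.

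Next we run a variant of Dijkstra's algorithm on $S$. It refuses an edge if a vertex already reached is much closer to the new endpoint.

\medskip
\noindent\textbf{Algorithm 2.} Start with $W=\{r\}$, $\pi(r)=0$, and $H=\emptyset$. While $S$ has an unexamined edge $uv$ with $u\in W$ and $v\notin W$:
\begin{enumerate}[label=\arabic*.]
\item Examine such an edge with minimum \emph{key} $\pi(u)+\ell(uv)$.
\item If $d_S(w,v)\ge\ell(uv)/2$ for all $w\in W$, add $v$ to $W$, add $uv$ to $H$, and set $\pi(v):=\pi(u)+\ell(uv)$.
\end{enumerate}
\medskip

The algorithm is strongly polynomial. The keys of the examined edges never decrease. If $uv$ is added to $H$ as above, we call $v$ its \emph{head} and $u$ its \emph{tail}. By Step~2,
\begin{equation}\label{eq:sep}
\text{the heads of distinct }f,g\in H\text{ have $d_S$-distance at least }\tfrac12\min\{\ell(f),\ell(g)\}.
\end{equation}

\subsection{The Lipschitz property}

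\begin{lemma}\label{lem:lip}
At termination, if $uv\in S$ and $u\in W$, then $v\in W$ and $\pi(v)\le\pi(u)+2\ell(uv)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(uv)$. Suppose first that $uv$ is not examined and refused with $u\in W$ and $v\notin W$. Then $v$ enters $W$ either before $u$ or through an edge whose key is at most $\pi(u)+\ell(uv)$, and we are done.

Otherwise there is a vertex $w\in W$ with $\pi(w)\le\pi(u)+\ell(uv)$ and $d_S(w,v)<\ell(uv)/2$. All edges of a shortest $w$-$v$ path in $S$ are shorter than $uv$. Applying the induction hypothesis along this path gives $v\in W$ and $\pi(v)\le\pi(w)+2d_S(w,v)\le\pi(u)+2\ell(uv)$.
\end{proof}

Hence $H$ is a spanning tree, and $|\pi(u)-\pi(v)|\le2d_S(u,v)\le10\,d(u,v)$ for all $u,v$. This is part (i) of Theorem~\ref{thm:tree}.

\subsection{The length bound}

We charge the edges of $H$, one length scale at a time, to the decrease of a potential. This plan comes from the analysis of light spanners~\cite{CW,BLW}. Our potential is the length of a tree that passes close to all relevant vertices.

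Let $F$ and $Z$ be as in part (ii). Since $d_S\le5d$, there is a tree $K_0\subseteq S$ that contains all endpoints of edges in $F$ and has $\ell(K_0)\le5\ell(Z)$. Split the edges of $F\setminus K_0$ with positive length into seven classes, according to $\lfloor\log\ell(f)\rfloor$ modulo $7$. Fix one nonempty class. It is a union of nonempty sets $F_1,F_2,\dots$, where the lengths in $F_j$ lie in $[\rho_j,2\rho_j)$ and $\rho_{j+1}\ge128\rho_j$. Put $\rho_0:=\rho_1/128$ and $S_j:=K_0\cup F_1\cup\dots\cup F_j$.

From now on we view each edge as a segment of its length. So subtrees and paths may end in the interior of an edge.

\begin{claim}\label{claim:step}
There are trees $K_j\subseteq S_j$, for $j\ge1$, such that every vertex of $K_0$ is joined to $K_j$ by a path in $S_j$ of length at most $8\rho_j$, and
\[
\rho_j|F_j|\le1088\bigl(\ell(K_{j-1})-\ell(K_j)\bigr).
\]
\end{claim}
\begin{proof}
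Suppose that $K_{j-1}$ has been constructed, and write $\rho=\rho_j$. Every vertex of $K_0$ is within distance $8\rho_{j-1}\le\rho/16$ of $K_{j-1}$ in $S_{j-1}$.

\medskip\noindent\emph{Step 1: pruning.}
Root $K_{j-1}$ at any point. Let $K$ be the subtree consisting of the root and all points that have a descendant at distance at least $\rho/16$. Every point of $K_{j-1}$ is within distance $\rho/16$ of $K$. Let $b$ be the number of leaves of $K$ other than the root. Below each of them we have removed a path of length $\rho/16$, and these paths are disjoint. Hence
\begin{equation}\label{eq:leaves}
\rho b\le16\bigl(\ell(K_{j-1})-\ell(K)\bigr).
\end{equation}
Cutting $K$ at its root and its branch points splits it into at most $2b$ paths, which we call \emph{arcs}.

For $f\in F_j$ choose points $x_f,y_f\in K$ that are within distance $\rho/8$, in $S_{j-1}$, of the head and the tail of $f$, respectively. Going through $f$ gives an $x_f$-$y_f$ walk in $S_j$ of length at most $3\rho$, the \emph{connector} of $f$. By~\eqref{eq:sep}, and by~\eqref{eq:girth} together with $f\notin S_{j-1}$, the distances in $K$ satisfy
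\begin{equation}\label{eq:far}
d_K(x_f,x_g)\ge\rho/4\quad\text{for }f\ne g,\qquad d_K(x_f,y_f)>5\rho-\rho/4>4\rho .
\end{equation}
In particular, $K$ is not a single point.

\medskip\noindent\emph{Step 2: selecting independent edges.}
Call $f\in F_j$ \emph{inner} if $x_f$ lies on an arc at distance more than $4\rho$ from both ends of the arc. By~\eqref{eq:far}, each arc has at most $17$ of the points $x_f$ within distance $4\rho$ of a given end. So at most $68b$ edges of $F_j$ are not inner.

For inner $f$, let $\sigma_f$ be the closed segment of length $8\rho$ on its arc with midpoint $x_f$. For distinct inner edges $f$ and $g$, say that $f$ \emph{disturbs} $g$ if $\sigma_f$ meets $\sigma_g$ or $y_f\in\sigma_g$. By~\eqref{eq:far}, each $f$ disturbs at most $64+33=97$ edges. Thus in the underlying undirected graph of this relation, every subgraph has a vertex of degree at most $194$. This graph is therefore $195$-colorable. Let $A$ be a largest color class. Then
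\begin{equation}\label{eq:count}
|F_j|\le68b+200|A| .
\end{equation}
The segments $\sigma_f$ with $f\in A$ are pairwise disjoint. None of them contains a point $y_g$ with $g\in A$; for $g=f$ this follows from~\eqref{eq:far}.

\medskip\noindent\emph{Step 3: exchanging.}
For $f\in A$, the point $x_f$ divides $\sigma_f$ into two halves of length $4\rho$. Delete the interiors of all $2|A|$ halves from $K$. This leaves $2|A|+1$ components, among them the $|A|$ single points $x_f$. Add the connectors of all $f\in A$. Each of them attaches $x_f$ to one of the other $|A|+1$ components. So we can restore connectivity by putting back at most $|A|$ halves. The result is a connected subset of $S_j$ of length at most
\[
\ell(K)-8\rho|A|+3\rho|A|+4\rho|A|=\ell(K)-\rho|A| .
\]
Every point of $K$ is within distance $4\rho$ of this subset. So every vertex of $K_0$ is within distance $4\rho+\rho/8\le8\rho$ of one of its points. Choose one such point for each vertex, and let $K_j$ be a tree in the subset that contains the chosen points. Then $\rho|A|\le\ell(K)-\ell(K_j)$. Together with~\eqref{eq:leaves} and~\eqref{eq:count}, and since $68\cdot16=1088$, this proves the claim.
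\end{proof}

We have $\ell(F_j)\le2\rho_j|F_j|$. Summing the inequality of Claim~\ref{claim:step} over $j$ shows that the class has length at most $2176\,\ell(K_0)$. Adding up the seven classes and the edges in $F\cap K_0$, we obtain
\[
\ell(F)\le(7\cdot2176+1)\,\ell(K_0)\le76165\,\ell(Z)\le\kappa\,\ell(Z).
\]
This completes the proof of Theorem~\ref{thm:tree}.\qed

\section{Unbounded interfaces}\label{sec:lower}

The next result shows that the dependence on $k$ in Theorem~\ref{thm:phi} cannot be made polynomial for all $\alpha$.

\begin{proposition}\label{prop:lower}
Let $1<\alpha<\alpha+\eps<123/122$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm achieves the ratio $\alpha+\eps$ for $\Phi$-TSP with arbitrary interfaces, if it is given access to an $\alpha$-approximation algorithm for TSP only on subgraphs of its input.
\end{proposition}
\begin{proof}
It is NP-hard to approximate TSP within any ratio below $123/122$~\cite{KLS}. Choose an integer $m\ge2$ with $m/(m-1)\le\alpha$. Given a TSP instance $G_0$, let $G$ arise by subdividing each edge into a path of $m$ equally long edges. Let $I=V(G)$ and $T=\emptyset$, and let $\C$ consist of $V(G_0)$ and singletons.

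A tour of $G_0$ gives a $\Phi$-tour of the same length. Conversely, in a $\Phi$-tour the multiplicities along each subdivided edge have the same parity. Taking the smallest one gives a tour of $G_0$ that is no longer. So it suffices to implement an $\alpha$-approximation algorithm for TSP on connected subgraphs $G'$ of $G$ in polynomial time.

Return a shortest closed walk that traverses every edge of $G'$, which can be found in polynomial time~\cite{EJ}. To bound its length, let $F$ be an optimum tour of $G'$, and let $e$ be an edge of $G'$ that $F$ does not use. Then $e$ is not a bridge, so $G'$ contains the whole subdivided edge in which $e$ lies. By connectivity and parity, $F$ uses each of the other $m-1$ edges of this path at least twice. Adding two copies of every unused edge therefore increases $\ell(F)$ by a factor of at most $m/(m-1)$, and yields a closed walk through all edges.
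\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have reduced Path TSP to TSP in polynomial time with a loss that tends to zero. The exponent $a$ that comes out of our proof is very large, and $\gamma$ is correspondingly small. It would be good to have a reasonable value.

The main question that we leave open is whether an $\alpha$-approximation algorithm for TSP gives an $\alpha$-approximation algorithm for Path TSP. By Corollary~\ref{cor:vanish}, only instances with $d(s,t)<(\log n)^{-\gamma}\ell(\OPT)$ remain. In these, an optimum solution may cross every level between $s$ and $t$ too often for the crossings to be guessed.

A version of Theorem~\ref{thm:phi} for $k\le4$ with running time polynomial in $n$ and $1/\eps$ would settle the question. Indeed, one could guess a longest edge of an optimum solution, which has length at least $\ell(\OPT)/(2n)$, and the interface that the rest of the solution satisfies. Solving this remaining problem with $\eps=(\alpha-1)/(2n)$ would give the ratio $\alpha$.

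Proposition~\ref{prop:lower} does not apply to the $T$-tour problem, and we do not know whether $T$-tours with unbounded $|T|$ reduce to TSP. Finally, both our tree and our portals rely on symmetric distances. Can Li's reduction for the asymmetric case~\cite{Li} be given a running time of the form $f(\eps)\,n^{O(1)}$?

\end{document}
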